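\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Lap}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sampling near the Nyquist density on combinatorial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Combinatorial graph, Paley-Wiener space, Nyquist density,
Plancherel-Polya and Poincar\'e inequalities, invariant random set,
restricted invertibility.}
\subjclass{42C15, 05C50, 94A20}

\begin{abstract}
It is shown that on every graph and for every bandwidth, Paley-Wiener
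functions can be stably reconstructed from a random set of vertices whose
density exceeds the local density of states by at most $\eta$. The law of
the set is invariant under all automorphisms, and the constant in the
Plancherel-Polya inequality is $1/\eta$, which is best possible. No growth,
amenability or localization assumption is made. We also construct
deterministic sampling sets with at most $m$ vertices in each cell of a
given partition, and prove that the exact threshold for the local dimension
of a cell is $m^{2}/(m+1)$. Lattices, homogeneous trees and finite graphs
are treated as examples.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is concerned with two questions: how many vertices of a graph
are needed for a stable reconstruction of bandlimited functions, and how
fast stability is lost when this number approaches its minimum.

We first recall the classical situation. Consider the functions in
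$L_{2}(\R^{n})$ whose Fourier transforms are supported in a given compact
set. If their norms are equivalent to the $\ell_{2}$-norms of their values
on a discrete set (the Plancherel-Polya inequalities), then they can be
recovered from these values by means of a dual frame \cite{DS}. By a
theorem of Landau \cite{Lan}, the density of such a set is at least the
measure of the spectrum. This critical value is the Nyquist density.

Paley-Wiener spaces $PW_{\omega}(G)$ on a graph $G$ with Laplace operator
$\Lap$ were introduced by Pesenson \cite{Pes}. He calls a set of vertices
$S$ a $\Lambda$-set if $\|\varphi\|\leq\Lambda\|\Lap\varphi\|$ for all
$\varphi$ supported in $S$. His main theorem states that the complement of
a $\Lambda$-set is a uniqueness set for $PW_{\omega}(G)$ when
$\omega<1/\Lambda$. It yields proper uniqueness sets for
$\omega<\Omega_{G}=(1+1/d(G))^{1/2}$, where $d(G)$ is the maximal degree.
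Further geometric conditions were found in \cite{PP}, \cite{FP}, and
Giannoni \cite{Gi} proved stability under Pesenson's hypothesis also for
infinite dimensional spaces. However, on a regular graph this hypothesis
cannot hold with $S\neq\emptyset$ for $\omega\geq\Omega_{G}$. For small
$\omega$ it can miss the Nyquist density by an unbounded factor (see
Section 6).

Sampling sets near the critical density were constructed by Bownik and van
Velthoven \cite{BV1}, \cite{BV2}. Their general theorem applies to
localized reproducing kernels on spaces which satisfy doubling and annular
decay conditions. These conditions exclude homogeneous trees and all other
graphs of exponential growth, and the optimal frame bounds are not
determined there. Here we treat all graphs and all bandwidths, and we find
the optimal constant.

We now describe the notions and the results. A graph $G$ is simple,
connected, finite or countable, and has bounded degrees $d(v)\geq1$. Its
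set of vertices is $V$, and $\{e_{v}\}$ is the standard basis of
$L_{2}(G)=\ell_{2}(V)$. For $S\subset V$ we write $L_{2}(S)$ for the
functions supported in $S$, and $\chi_{S}$ both for the indicator of $S$
and for the projection onto $L_{2}(S)$. The Laplace operator is
$$
\Lap f(v)=f(v)-\sum_{u\sim v}\frac{f(u)}{\sqrt{d(u)d(v)}}.
$$
The space $PW_{\omega}(G)$ is the range of the spectral projection
$P_{\omega}$ of $\Lap$ for the interval $[0,\omega]$. The \emph{local
density of states} at $v$ and the \emph{local dimension} of a finite set
$B$ are
$$
N_{v}(\omega)=\ip{P_{\omega}e_{v}}{e_{v}},\qquad
N_{B}(\omega)=\sum_{v\in B}N_{v}(\omega).
$$
On a finite graph $N_{V}(\omega)=\dim PW_{\omega}(G)$. On a Cayley graph
$N_{v}(\omega)$ does not depend on $v$ and is denoted by $N(\omega)$.

\begin{defn}
A set $U\subset V$ is a \emph{sampling set} for $PW_{\omega}(G)$ with
constant $C$ if
\begin{equation}\label{PP}
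\|f\|\leq C\Big(\sum_{u\in U}|f(u)|^{2}\Big)^{1/2},\qquad
f\in PW_{\omega}(G).
\end{equation}
It is a \emph{uniqueness set} if no nonzero $f\in PW_{\omega}(G)$ vanishes
on $U$. A random subset of $V$ is \emph{invariant} if its law is preserved
by all automorphisms of $G$.
\end{defn}

Our main result is the following.

\begin{thm}\label{main}
Let $G$ be any graph, $\omega\geq0$, $\varepsilon>0$ and $0<\delta<1$. Put
\begin{equation}\label{pC}
p_{v}=(1+\varepsilon)N_{v}(\omega)+\delta\,(1-N_{v}(\omega)),\qquad
C=\sqrt{\frac{1+\varepsilon-\delta}{\varepsilon\delta}}.
\end{equation}
\begin{enumerate}
\item There is an invariant random set $U$ which is almost surely a
sampling set for $PW_{\omega}(G)$ with constant $C$, and for which
$\Prob(v\in U)\leq p_{v}$ for all $v\in V$.
\item Let $\{B_{j}\}$ be any partition of $V$ into finite cells, and let
$m_{j}\geq1$ be integers such that
$$
\sum_{v\in B_{j}}p_{v}\leq\frac{m_{j}^{2}}{m_{j}+1}.
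$$
Then there is a sampling set $U$ for $PW_{\omega}(G)$ with constant $C$
such that $|U\cap B_{j}|\leq m_{j}$ for all $j$. In particular one can
always achieve $|U\cap B_{j}|<\sum_{v\in B_{j}}p_{v}+2$.
\end{enumerate}
In both cases there is a frame $\{\Theta_{u}\}_{u\in U}$ of
$PW_{\omega}(G)$ such that
\begin{equation}\label{rec}
f=\sum_{u\in U}f(u)\Theta_{u},\qquad f\in PW_{\omega}(G).
\end{equation}
\end{thm}

Two choices of the parameters are of special interest. For
$0<\alpha<\beta<1$ put
$$
C(\alpha,\beta)=\frac{1}{\sqrt{\beta(1-\alpha)}-\sqrt{\alpha(1-\beta)}}.
$$

\begin{col}\label{cor}
The conclusions of Theorem \ref{main} hold
\begin{enumerate}
\item with $p_{v}=N_{v}(\omega)+\eta$ and $C=1/\eta$, for every
$0<\eta<1$;
\item with $p_{v}=\beta$ and $C=C(\alpha,\beta)$, if
$N_{v}(\omega)\leq\alpha$ for all $v$.
\end{enumerate}
\end{col}

Neither the constants nor the density can be improved.

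\begin{thm}\label{opt}
\begin{enumerate}
\item If $C<C(\alpha,\beta)$, then there are a finite Cayley graph and an
$\omega$ with $N(\omega)\leq\alpha$ such that no set of at most $\beta|V|$
vertices is a sampling set with constant $C$. Since
$C(\frac{1-\eta}{2},\frac{1+\eta}{2})=1/\eta$, the constant $1/\eta$ is
also optimal for every $\eta$.
\item On a Cayley graph, an invariant random set $U$ which is almost surely
a uniqueness set satisfies $\Prob(v\in U)\geq N(\omega)$.
\item There are a Cayley graph and an $\omega$ for which no invariant
random sampling set satisfies $\Prob(v\in U)=N(\omega)$.
\end{enumerate}
\end{thm}

Thus on every Cayley graph, amenable or not, $N(\omega)$ is the infimum of
the densities of invariant random sampling sets, and this infimum need not
be attained.

A count of dimensions suggests that $m$ samples per cell should be enough
as soon as the local dimensions of the cells stay below $m$. This is false,
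and the number which appears in Theorem \ref{main} is the true threshold.

\begin{thm}\label{cells}
Let $m\geq1$ be an integer and $\tau>0$. Consider the assertion: for every
graph, every $\omega$, and every partition into cells of bounded size with
$N_{B_{j}}(\omega)\leq\tau$, the space $PW_{\omega}(G)$ has a sampling set
with at most $m$ vertices in each cell. This assertion is true for
$\tau<m^{2}/(m+1)$ and false for $\tau>m^{2}/(m+1)$.
\end{thm}

We do not decide the case $\tau=m^{2}/(m+1)$. Note also that Theorems
\ref{opt}(1) and \ref{cells} concern bounds which hold for all graphs. A
particular graph may admit better ones.

\begin{rem}
The closest earlier results belong to the theory of restricted
invertibility. For a finite graph, if only the total number of samples is
prescribed, the constant $C(\alpha,\beta)$ is known: it is the dual form of
a theorem of Marcus, Spielman and Srivastava \cite[Theorem 5.1]{MSS3}; see
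also \cite{Rav}. Selection from the cells of a partition was studied in
\cite{BL}, \cite{Bo}, and with arbitrary cardinalities by Chen and Liu
\cite{CL}; we compare with the latter in Remark \ref{interp}. For $m=1$ our
threshold $1/2$ corresponds to the bound $1/4$ on the diagonal in the
two-paving theorem of \cite{BCMS}.

For non-amenable groups, invariance cannot be obtained from such results by
averaging. Lyons \cite{Ly} showed that the determinantal process of a
projection is almost surely a uniqueness set for its range. This process is
invariant and has exactly the critical density, but by Theorem \ref{opt}(3)
it need not be a sampling set. The recent theorem on paving over arbitrary
maximal abelian subalgebras \cite{OAI} applies to group actions, but it
does not give sharp constants. Theorem \ref{opt}(2) is a standard
mass transport argument (cf. \cite{BLPS}, and \cite{ER} for related density
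theorems).
\end{rem}

\section{Plancherel-Polya and Poincar\'e inequalities}

We follow Pesenson's idea of describing the complement of a sampling set by
a Poincar\'e inequality, but we allow an arbitrary operator in place of
$\Lambda^{2}\Lap^{2}$.

\begin{defn}
Let $Q$ be a bounded self-adjoint operator in $L_{2}(G)$. A set
$S\subset V$ is a \emph{$Q$-set} if
$\|\varphi\|^{2}\leq\ip{Q\varphi}{\varphi}$ for all $\varphi\in L_{2}(S)$.
\end{defn}

A set is a $Q$-set if and only if all its finite subsets are. Hence the
$Q$-sets form a closed subset of the compact space $\{0,1\}^{V}$. For a
suitable $Q$ the Poincar\'e inequality is both necessary and sufficient for
sampling.

\begin{lem}\label{equiv}
Let $P$ be an orthogonal projection in $L_{2}(G)$, let
$\varepsilon,\delta,C$ be as in Theorem \ref{main}, and let
\begin{equation}\label{Q}
Q=(1+\varepsilon)^{-1}P+\delta^{-1}(I-P).
\end{equation}
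For $S\subset V$ and $U=V\setminus S$ the following are equivalent:
\begin{enumerate}
\item $S$ is a $Q$-set;
\item $\|P\chi_{S}\|^{2}\leq1-C^{-2}$;
\item $\|f\|\leq C\|\chi_{U}f\|$ for all $f$ in the range of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
$$
\ip{Q\varphi}{\varphi}-\|\varphi\|^{2}
=\frac{1-\delta}{\delta}\|\varphi\|^{2}
-\frac{1+\varepsilon-\delta}{\delta(1+\varepsilon)}\|P\varphi\|^{2},
\qquad
\frac{(1-\delta)(1+\varepsilon)}{1+\varepsilon-\delta}=1-C^{-2}.
$$
So (1) and (2) are equivalent. The equivalence of (2) and (3) follows from
$\|P\chi_{S}\|=\|\chi_{S}P\|$ and
$\|f\|^{2}=\|\chi_{U}f\|^{2}+\|\chi_{S}f\|^{2}$.
\end{proof}

Take $P=P_{\omega}$ in \eqref{Q}. Then $\ip{Q^{-1}e_{v}}{e_{v}}=p_{v}$, so
the two parts of Theorem \ref{main} follow from Theorems \ref{random} and
\ref{determ} below. For the last assertion of part (2) take
$m_{j}=\lceil\sum_{v\in B_{j}}p_{v}\rceil+1$ and use $m^{2}/(m+1)>m-1$. If
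\eqref{PP} holds, then the frame operator $F=P_{\omega}\chi_{U}P_{\omega}$
satisfies $C^{-2}I\leq F\leq I$ on $PW_{\omega}(G)$, and \eqref{rec} holds
with $\Theta_{u}=F^{-1}P_{\omega}e_{u}$.

\begin{proof}[Proof of Corollary \ref{cor}]
For (1) take $\varepsilon=\delta=\eta$. For (2) put
$D=1/C(\alpha,\beta)$ and take
$$
\varepsilon=D\sqrt{\frac{1-\beta}{\alpha}},\qquad
\delta=D\sqrt{\frac{\beta}{1-\alpha}}<\beta .
$$
Then
$$
1+\varepsilon-\delta=\sqrt{\frac{\beta(1-\beta)}{\alpha(1-\alpha)}},\qquad
(1+\varepsilon)\alpha+\delta(1-\alpha)=\beta .
$$
Hence \eqref{pC} gives $C=1/D$ and $p_{v}\leq\beta$.
\end{proof}

\begin{rem}
Lemma \ref{equiv} contains Pesenson's criterion. Let $S$ be a $\Lambda$-set
with $0<\Lambda\omega<1<\Lambda\|\Lap\|$. Take
$(1+\varepsilon)^{-1}=\Lambda^{2}\omega^{2}$ and
$\delta^{-1}=\Lambda^{2}\|\Lap\|^{2}$. Then $\Lambda^{2}\Lap^{2}\leq Q$, so
$V\setminus S$ is a sampling set with
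$C^{2}=(\|\Lap\|^{2}-\omega^{2})/(\Lambda^{-2}-\omega^{2})$.
\end{rem}

\begin{rem}\label{interp}
Since $P$ is arbitrary, Theorem \ref{main} holds for every closed subspace
of $\ell_{2}(V)$, with invariance under the permutations which preserve the
subspace. Apply it to $I-P_{\omega}$ with $\varepsilon=\delta=\eta$. By
Lemma \ref{equiv}(2) the set $S=V\setminus U$ satisfies
$\|P_{\omega}\varphi\|\geq\eta\|\varphi\|$ on $L_{2}(S)$, that is, $S$ is
an interpolation set for $PW_{\omega}(G)$. One obtains
$\Prob(v\in S)\geq N_{v}(\omega)-\eta$ in the random case. If the cells
have bounded size, one can choose $k_{j}$ interpolation points in $B_{j}$
provided that $N_{B_{j}}(\omega)\geq k_{j}+1$ for all $j$: take
$m_{j}=|B_{j}|-k_{j}$ and $\eta$ small. The corresponding result in
\cite{CL} requires local dimensions larger than $2\sqrt{nk}-k$, where
$k=\max k_{j}$ and $n>(6+4\sqrt2)k$ is the maximal rank of a cell.
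\end{rem}

\section{Invariant random sampling sets}

\begin{thm}\label{random}
Let $Q$ be a bounded positive operator in $L_{2}(G)$ with a bounded
inverse. There is a random set $U$ such that $V\setminus U$ is almost
surely a $Q$-set,
$$
\Prob(v\in U)\leq\ip{Q^{-1}e_{v}}{e_{v}},\qquad v\in V,
$$
and the law of $U$ is preserved by all permutations of $V$ which commute
with $Q$.
\end{thm}

We give every vertex a weight in $[0,1]$ and move all the weights
simultaneously by small random steps until they are close to $0$ or $1$.
The drift is chosen so that a resolvent is almost a martingale. Resolvents
were used as barriers in \cite{BSS} and as supermartingales in \cite{CMP},
and rounding by small steps is a standard device in discrepancy theory (see
for instance \cite{EJ}). Our procedure uses neither a trace nor an ordering
of the vertices, and for this reason it works on every graph.

\begin{proof}
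Put $p_{v}=\ip{Q^{-1}e_{v}}{e_{v}}$. Fix $0<w<1$, then $0<\rho\leq1/2$ with
$wQ\geq\rho I$, and then $0<h\leq\rho$. Below $O(h^{r})$ denotes a number
or an operator whose norm is at most $h^{r}$ times a constant depending
only on $\rho$. Expectations of operators are understood in the weak sense.

\emph{Step 1. The process.} We construct random weights
$x(n)\in[0,1]^{V}$ and bounded operators $R(n)\geq0$ such that
\begin{equation}\label{H}
H(n)=w(Q-I)+\diag(x_{v}(n))+R(n)\geq\rho I .
\end{equation}
We start with $x_{v}(0)=w$ and $R(0)=0$, so that $H(0)=wQ$. To describe one
step we omit $n$ and mark the new values by a prime. Put
$$
K=H^{-1},\qquad k_{v}=\ip{Ke_{v}}{e_{v}},\qquad a_{v}=x_{v}(1-x_{v}).
$$
Take new independent uniform signs $\xi_{v}=\pm1$, $v\in V$, and let
$$
x'_{v}=x_{v}+\Delta_{v},\qquad
\Delta_{v}=ha_{v}\xi_{v}+h^{2}a_{v}^{2}k_{v}.
$$
Since $0<k_{v}\leq1/\rho$, we have
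$|\Delta_{v}|\leq2ha_{v}\leq\min(a_{v},\rho/2)$. Hence $x'_{v}\in[0,1]$,
and $\widetilde H=H+\diag(\Delta_{v})\geq\rho I/2$. Using the functional
calculus we set
$$
R'=R+(\rho I-\widetilde H)_{+}.
$$
Then $H'=\max(\widetilde H,\rho)$, and \eqref{H} is preserved.

For each $n$ all these operators are uniformly bounded and depend
continuously on the signs in the strong operator topology, so they are
measurable. The construction commutes with every permutation of $V$ which
commutes with $Q$. Therefore such permutations preserve the law of $x(n)$.

\emph{Step 2. The correction $R$ is small.} Let
$\widetilde K=\widetilde H^{-1}$. For $0<t<\rho$ one has
$1/t-1/\rho\geq(\rho-t)/\rho^{2}$, and so
\begin{equation}\label{repair}
K'+\rho^{-2}(R'-R)\leq\widetilde K .
\end{equation}
With $Y=\diag(a_{v}\xi_{v})$ and $D=\diag(a_{v}^{2}k_{v})$, the resolvent
expansion gives
\begin{equation}\label{expand}
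\widetilde K=K-hKYK+h^{2}K(YKY-D)K+O(h^{3}).
\end{equation}
Let $\E'$ be the expectation over the new signs. Comparing matrix entries
we see that $\E'Y=0$ and $\E'(YKY)=D$. Thus $\E'\widetilde K=K+O(h^{3})$.
Summing \eqref{repair} over the steps and using $K(n)\geq0$, we obtain
\begin{equation}\label{Rsmall}
\E R(n)\leq\rho^{2}\big((wQ)^{-1}+c\,nh^{3}I\big),
\end{equation}
where $c$ depends only on $\rho$.

\emph{Step 3. The mean weights.} By \eqref{expand},
$$
\ip{\widetilde Ke_{v}}{e_{v}}
=k_{v}-h\sum_{u}a_{u}\xi_{u}|\ip{Ke_{v}}{e_{u}}|^{2}
+h^{2}\zeta_{v}+O(h^{3}),
$$
where the sum and $\zeta_{v}$ are $O(1)$, and $\E'\zeta_{v}=0$. Further,
$a'_{v}=a_{v}+(1-2x_{v})\Delta_{v}-\Delta_{v}^{2}$, that is,
$$
a'_{v}=a_{v}+h(1-2x_{v})a_{v}\xi_{v}
+h^{2}\big((1-2x_{v})a_{v}^{2}k_{v}-a_{v}^{2}\big)+O(h^{3}).
$$
We multiply these expansions. The product of the two terms of order $h$ has
mean $-h^{2}(1-2x_{v})a_{v}^{2}k_{v}^{2}$, and therefore
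$$
\E'\big(a'_{v}\ip{\widetilde Ke_{v}}{e_{v}}\big)
=a_{v}k_{v}-h^{2}a_{v}^{2}k_{v}+O(h^{3}).
$$
Since $K'\leq\widetilde K$, $a'_{v}\geq0$ and
$\E'x'_{v}=x_{v}+h^{2}a_{v}^{2}k_{v}$, it follows that
$$
\E'(x'_{v}+a'_{v}k'_{v})\leq x_{v}+a_{v}k_{v}+O(h^{3}).
$$
The initial value of $x_{v}+a_{v}k_{v}$ is $w+(1-w)p_{v}$. After increasing
$c$ we get
\begin{equation}\label{mean}
\E x_{v}(n)\leq p_{v}+w+c\,nh^{3}.
\end{equation}
We also have $\E'(x'_{v})^{2}\geq x_{v}^{2}+h^{2}a_{v}^{2}$. As the weights
stay in $[0,1]$, this gives
\begin{equation}\label{round}
h^{2}\sum_{n\geq0}\E\,a_{v}(n)^{2}\leq1 .
\end{equation}

\emph{Step 4. Passage to the limit.} Let $T=\lceil1/(\rho h^{2})\rceil$,
and choose $h$ so small that $c\,Th^{3}\leq\rho$. Let $z=x(\nu)$, where
$\nu$ is uniform in $\{0,\dots,T-1\}$ and independent of the signs. By
\eqref{mean} and \eqref{round},
$$
\E z_{v}\leq p_{v}+w+\rho,\qquad \E\,z_{v}^{2}(1-z_{v})^{2}\leq\rho .
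$$
By \eqref{H} and \eqref{Rsmall}, every finitely supported $\varphi$
satisfies
$$
\E\Big(w\ip{(I-Q)\varphi}{\varphi}-\sum_{v}z_{v}|\varphi(v)|^{2}\Big)_{+}
\leq\E\ip{R(\nu)\varphi}{\varphi}
\leq\rho^{2}\Big(\frac{\|Q^{-1}\|}{w}+\rho\Big)\|\varphi\|^{2}.
$$
The left sides of these three estimates are integrals of continuous
functions on the compact metrizable space $[0,1]^{V}$. Let $\rho\to0$ along
a sequence for which the laws of $z$ converge weakly. The limit is the law
of $\chi_{U}$ for a random set $U$ which has the required invariance and
satisfies $\Prob(v\in U)\leq p_{v}+w$. Moreover, almost surely
$$
w\ip{(I-Q)\varphi}{\varphi}\leq\|\chi_{U}\varphi\|^{2}
$$
for all $\varphi$ in a countable dense set, and hence for all $\varphi$.
For $\varphi\in L_{2}(V\setminus U)$ the right side vanishes, so
$V\setminus U$ is a $Q$-set.

Finally let $w\to0$ and take another weak limit. Since the family of
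$Q$-sets is closed, this limit has all the stated properties.
\end{proof}

\section{Sampling sets with a prescribed number of vertices in each cell}

\begin{thm}\label{determ}
Let $Q$ be as in Theorem \ref{random}. Let $\{B_{j}\}$ be a partition of
$V$ into finite cells, and let $m_{j}\geq1$ be integers such that
$$
\sum_{v\in B_{j}}\ip{Q^{-1}e_{v}}{e_{v}}\leq\frac{m_{j}^{2}}{m_{j}+1}
$$
for all $j$. Then there is a set $U$ with $|U\cap B_{j}|\leq m_{j}$ for all
$j$ whose complement is a $Q$-set.
\end{thm}

We use interlacing families and the multivariate barrier method of Marcus,
Spielman and Srivastava \cite{MSS1}, \cite{MSS2}. Repeated derivatives of
determinants were used in a similar way in \cite{Rav}, \cite{RL}. The new
ingredient is Lemma \ref{step}, which handles all the derivatives belonging
to one cell at once.

A polynomial $p\in\R[t_{1},\dots,t_{n}]$ is \emph{real stable} if it does
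not vanish when all the variables lie in the open upper half-plane. We
write $\Phi_{i}^{p}=\partial_{i}p/p$. The following facts are standard
\cite{Wa}, \cite{MSS1}, \cite{MSS2}.

\begin{itemize}
\item[(S1)] If $M$ is a Hermitian matrix and $A_{i}\geq0$, then
$\det(M+\sum t_{i}A_{i})$ is real stable or zero. Differentiation,
identification of variables and substitution of real numbers turn a real
stable polynomial into a real stable one or into zero.
\item[(S2)] If $p$ is real stable, then
$\operatorname{Im}\Phi_{i}^{p}\leq0$ when all the variables lie in the
upper half-plane.
\item[(S3)] If $g_{0},g_{1}$ are nonzero and $g_{0}(s)+yg_{1}(s)$ is real
stable, then the roots of $g_{0}$ and $g_{1}$ are real and interlace.
\item[(S4)] Suppose that real-rooted polynomials of degree $r\geq1$ with
positive leading coefficients all interlace one polynomial of degree $r+1$.
Then the largest root of one of them is at most the largest root of their
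sum.
\end{itemize}

A point $z\in\R^{n}$ is \emph{above the roots} of $p$ if $p>0$ on
$z+[0,\infty)^{n}$. When an index $j$ is fixed, $z[t]$ denotes the point
$z$ with its $j$-th coordinate replaced by $t$. The next lemma collects
known properties of the functions $\Phi_{i}^{p}$ in the form we need.

\begin{lem}\label{above}
Let $z$ be above the roots of a real stable $p$. Fix $j$, and let
$\lambda_{1},\dots,\lambda_{r}<z_{j}$ be the roots of $t\mapsto p(z[t])$,
with multiplicities.
\begin{enumerate}
\item For every $i$ one has
$\Phi_{i}^{p}(z[t])=c+\sum_{k}c_{k}/(t-\lambda_{k})$ with $c,c_{k}\geq0$.
Consequently $\Phi_{i}^{p}$ is nonnegative and nonincreasing in each
variable above the roots.
\item If $\partial_{j}p\not\equiv0$, then $z$ is above the roots of
$\partial_{j}p$.
\item If $s\leq z_{j}$ and $p(z[t])>0$ for $s\leq t\leq z_{j}$, then $z[s]$
is above the roots of $p$.
\end{enumerate}
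\end{lem}

\begin{proof}
(1) The case $i=j$ is clear, and it shows that all $\Phi_{i}^{p}$ are
nonnegative above the roots. In general, by (S2) and continuity, the real
rational function $\Phi_{i}^{p}(z[t])$ has nonpositive imaginary part in
the upper half-plane. Hence it equals $c-bt+\sum c_{k}/(t-\lambda_{k})$
with $b,c_{k}\geq0$. It is nonnegative for large $t$, so $b=0$ and
$c\geq0$.

(2) If $\Phi_{j}^{p}$ vanished at a point above the roots, then by (1) it
would vanish on an orthant, and $\partial_{j}p$ would be zero.

(3) Let $\sigma$ be the infimum of those $t\in[s,z_{j}]$ for which $z[t]$
is above the roots. For such $t$ we have $p\geq p(z[t])$ on
$z[t]+[0,\infty)^{n}$ by (1). By continuity $z[\sigma]$ is above the roots.
Put $\phi=1+\Phi_{j}^{p}(z[\sigma])$. If $y\geq z[\sigma]$ coordinatewise
and $y_{j}=\sigma$, then $\Phi_{j}^{p}(y)<\phi$, so all the roots of
$t\mapsto p(y[t])$ are less than $\sigma-1/\phi$. Thus $z[\sigma-1/\phi]$
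is above the roots, which forces $\sigma=s$.
\end{proof}

When all $\kappa_{l}\leq1$, the second part of the following lemma is
Darroch's rule for the mode of a sum of Bernoulli variables \cite{Da}. We
need it without this restriction. The reduction used in the proof is
Hoeffding's \cite{Ho}.

\begin{lem}\label{mode}
Let $m\geq1$, let $\kappa_{1},\dots,\kappa_{r}\geq0$ have sum $\tau$, and
write $\prod_{l}(1-\kappa_{l}+\kappa_{l}t)=\sum_{k}\pi_{k}t^{k}$.
\begin{enumerate}
\item If $\tau\leq m$, then $\pi_{k}\geq0$ for all $k\geq m$.
\item If $\tau\leq m^{2}/(m+1)$, then $\pi_{m-1}\geq\pi_{m}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\tau>0$. Each of the functions $\pi_{k}$ and
$\pi_{m-1}-\pi_{m}$ is symmetric, and affine in every $\kappa_{l}$. Among
its minimizers on the simplex $\{\kappa_{l}\geq0,\ \sum\kappa_{l}=\tau\}$
choose one with the smallest number $\nu$ of nonzero coordinates. These
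coordinates are equal. Indeed, as a function of two of them our expression
is $A_{0}+A_{1}(\kappa_{1}+\kappa_{2})+A_{2}\kappa_{1}\kappa_{2}$. If
$\kappa_{1}\neq\kappa_{2}$, minimality forces $A_{2}=0$, and then we could
replace the pair by $(\kappa_{1}+\kappa_{2},0)$.

It remains to consider $(1-\kappa+\kappa t)^{\nu}$ with $\kappa=\tau/\nu$.
If $\nu<m$, then $\pi_{k}=0$ for $k\geq m$, and $\pi_{m-1}$ is $0$ or
$\kappa^{m-1}$. If $\nu\geq m$, then $\kappa\leq1$, which gives (1).
Moreover
$$
\pi_{m-1}-\pi_{m}=\binom{\nu}{m-1}\kappa^{m-1}(1-\kappa)^{\nu-m}
\Big(1-\frac{(\nu+1)\kappa}{m}\Big),
$$
and in case (2) we have $(\nu+1)\kappa\leq\tau(m+1)/m\leq m$.
\end{proof}

\begin{lem}\label{step}
Let $z$ be above the roots of a real stable $p$. Suppose that $z_{j}=1$,
$\Phi_{j}^{p}(z)\leq m^{2}/(m+1)$ and $q=\partial_{j}^{m}p\not\equiv0$.
Then $z[0]$ is above the roots of $q$, and
$$
\Phi_{i}^{q}(z[0])\leq\Phi_{i}^{p}(z),\qquad i\neq j .
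$$
\end{lem}

\begin{proof}
We may assume $p(z)=1$. With $\kappa_{l}=1/(1-\lambda_{l})>0$ we have
$$
g(t):=p(z[t])=\prod_{l=1}^{r}(1-\kappa_{l}+\kappa_{l}t),\qquad
\sum_{l}\kappa_{l}=\Phi_{j}^{p}(z)<m .
$$
By Lemma \ref{above}(2) the point $z$ is above the roots of $q$, and in
particular $r\geq m$. Choose $\gamma>1$ with $\gamma\sum\kappa_{l}\leq m$.
The substitution $t-1=\gamma(u-1)$ turns $g$ into
$\prod(1-\gamma\kappa_{l}+\gamma\kappa_{l}u)$. By Lemma \ref{mode}(1) the
$m$-th derivative of this product is positive for $u>0$. Hence
$q(z[t])=g^{(m)}(t)>0$ for $t\geq0$, and by Lemma \ref{above}(3) the point
$z[0]$ is above the roots of $q$.

Let $g_{k}$ be the product $g$ with its $k$-th factor omitted. By Lemma
\ref{above}(1) there are $c,b_{k}\geq0$ such that
$$
\partial_{i}p(z[t])=c\,g(t)+\sum_{k}b_{k}g_{k}(t),\qquad
\Phi_{i}^{p}(z)=c+\sum_{k}b_{k}.
$$
Write $[g]_{m}$ for the coefficient of $t^{m}$. Then
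$[g]_{m}=q(z[0])/m!>0$ and
$$
\Phi_{i}^{q}(z[0])=c+\sum_{k}b_{k}\frac{[g_{k}]_{m}}{[g]_{m}} .
$$
Each fraction is at most $1$, because
$[g]_{m}-[g_{k}]_{m}=\kappa_{k}([g_{k}]_{m-1}-[g_{k}]_{m})\geq0$ by Lemma
\ref{mode}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{determ}]
Let $Q_{W}$ be the compression of $Q$ to $L_{2}(W)$. The formula
$$
\ip{Q^{-1}\psi}{\psi}
=\sup_{\varphi}\big(2\operatorname{Re}\ip{\psi}{\varphi}
-\ip{Q\varphi}{\varphi}\big)
$$
shows that $(Q_{W})^{-1}\leq(Q^{-1})_{W}$. So the hypothesis passes to any
union of cells. Cells with $|B_{j}|\leq m_{j}$ can be put into $U$
entirely. Since the family of $Q$-sets is closed, a diagonal argument
reduces the theorem to the case $V=B_{1}\cup\dots\cup B_{n}$ with
$|B_{j}|>m_{j}$.

For $W\subset V$ consider the real stable polynomial
$$
p_{W}(t_{1},\dots,t_{n})
=\det\Big(Q_{W}-I+\sum_{j}t_{j}\chi_{W\cap B_{j}}\Big).
$$
Its part of highest degree is $\prod_{j}t_{j}^{|W\cap B_{j}|}$. For a
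multi-index $\mu$ with $\mu_{j}\leq|W\cap B_{j}|$ put
$g_{W,\mu}(s)=(\partial^{\mu}p_{W})(s,\dots,s)$. This polynomial is
real-rooted, has degree $|W|-|\mu|$, and has a positive leading
coefficient.

The point $(1,\dots,1)$ is above the roots of $p_{V}$, and there
$\Phi_{j}^{p_{V}}=\tr(Q^{-1}\chi_{B_{j}})$. We apply Lemma \ref{step} for
$j=1,\dots,n$ in turn. We find that the origin is above the roots of
$\partial^{\mu}p_{V}$ for $\mu=(m_{1},\dots,m_{n})$. Thus all the roots of
$g_{V,\mu}$ are negative.

Now suppose that all the roots of some $g_{W,\mu}$ are negative and that
$\mu_{j}\geq1$. Let $\mu'$ be obtained by decreasing $\mu_{j}$ by one.
Differentiation of the determinant gives
$$
g_{W,\mu}=\sum_{v\in W\cap B_{j}}g_{W\setminus\{v\},\mu'} .
$$
Adding $y$ to the diagonal entry at $v$ and using (S1), we see that
$p_{W}+yp_{W\setminus\{v\}}$ is real stable. Hence so is
$g_{W,\mu'}+yg_{W\setminus\{v\},\mu'}$. By (S3) all the terms of the sum
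interlace $g_{W,\mu'}$, and by (S4) one of them has only negative roots.

Repeating this, we remove $m_{j}$ vertices from every $B_{j}$. We arrive at
a set $S$ for which $g_{S,0}(s)=\det(Q_{S}-I+sI)$ has only negative roots.
Therefore $Q_{S}\geq I$, and $U=V\setminus S$ is the required set.
\end{proof}

The following consequence does not refer to a partition. Here $bF$ is the
set of vertices outside $F$ which have a neighbor in $F$.

\begin{col}
Let $G$ be infinite, $0<\eta<1$ and $\ell\in\mathbb{N}$. There is a
sampling set $U$ for $PW_{\omega}(G)$ with constant $1/\eta$ such that for
every finite $F\subset V$
$$
|U\cap F|\leq N_{F}(\omega)+(\eta+2/\ell)|F|+c\,|bF|,
$$
where $c$ depends only on $\ell$ and $d(G)$.
\end{col}

\begin{proof}
Take a maximal set of centers at mutual distances greater than $2\ell$, and
assign every vertex to a nearest center. Each cell has at least $\ell$
vertices and lies within distance $2\ell$ of its center. By Corollary
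\ref{cor} we can choose $U$ with $|U\cap B|<N_{B}(\omega)+\eta|B|+2$ in
every cell $B$. Summing over the cells contained in $F$ gives the first two
terms. Any other cell which meets $F$ lies within distance $4\ell$ of $bF$.
\end{proof}

\section{Optimality of the density and of the constants}

\begin{proof}[Proof of Theorem \ref{opt}(1)]
Choose $0<\alpha'<\alpha$ with $C<C(\alpha',\beta)$. By \cite{LPS} there
are finite Cayley graphs $G_{n}$ whose degrees $d_{n}$ and girths tend to
infinity, and whose adjacency operators $A_{n}$ have norm at most
$2\sqrt{d_{n}}$ on functions of mean zero. Let $U_{n}$ be \emph{arbitrary}
sets of $\lfloor\beta|V_{n}|\rfloor$ vertices, and let
$Y_{n}=A_{n}/\sqrt{d_{n}}$. We claim that the joint moments of $Y_{n}$ and
$\chi_{U_{n}}$, for the normalized trace, converge to those of a standard
semicircular element and a projection of trace $\beta$ which are free.

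Consider a word $Y_{n}\psi_{1}\cdots Y_{n}\psi_{l}$, where each $\psi_{i}$
is $1$ or $\chi_{U_{n}}$. Its normalized trace is a sum over the closed
walks of length $l$, divided by $|V_{n}|d_{n}^{l/2}$. If the girth exceeds
$l$, then the edges of such a walk form a tree, so $l=2r$, and the distance
from the starting point in this tree is a Dyck path. For a given Dyck path,
the walk is determined by its starting point and by the choice, at every
upward step, of a neighbor which does not lead back towards the starting
point. Allowing all $d_{n}$ neighbors changes the normalized sum by
$O(1/d_{n})$.

After this change we are averaging over all homomorphisms into $G_{n}$ of
the plane tree with $r$ edges coded by the Dyck path. Each node of this
tree carries the product $\psi$ of those $\psi_{i}$ which correspond to the
visits to it. If $\overline\psi$ is the mean of $\psi$, then
$\|d_{n}^{-1}A_{n}\psi-\overline\psi\|\leq2d_{n}^{-1/2}\|\psi\|$. Removing
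the leaves one at a time, we find that the average equals the product of
the means $\overline\psi$ over all nodes, up to $O(d_{n}^{-1/2})$. The sum
of these products over all plane trees is the formula for the mixed moments
of a semicircular element which is free from the $\psi_{i}$
\cite[Lecture 14]{NS}. This proves the claim.

Choose $t$ such that $[t,\infty)$ has semicircular measure $\alpha'$, and
put $\omega_{n}=1-t/\sqrt{d_{n}}$. Then
$P_{\omega_{n}}=\chi_{[t,\infty)}(Y_{n})$ and $N(\omega_{n})\to\alpha'$.
Since all the moments of $Y_{n}$ converge, for every polynomial $g$ and
every $1\leq p<\infty$ the normalized Schatten $p$-norm of
$P_{\omega_{n}}-g(Y_{n})$ tends to the norm of $\chi_{[t,\infty)}-g$ in
$L_{p}$ of the semicircle law. The latter can be made arbitrarily small. By
H\"older's inequality, the moments of
$$
F_{n}=P_{\omega_{n}}\chi_{U_{n}}P_{\omega_{n}}
$$
therefore converge to those of $P_{1}P_{2}P_{1}$, where $P_{1},P_{2}$ are
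free projections of traces $\alpha'$ and $\beta$. As $0\leq F_{n}\leq I$,
the spectral distributions converge weakly.

It is known \cite{VDN} that the law of $P_{1}P_{2}P_{1}$ has a positive
density between the two points
$$
\Big(\sqrt{\beta(1-\alpha')}\pm\sqrt{\alpha'(1-\beta)}\Big)^{2}.
$$
The smaller point is $C(\alpha',\beta)^{-2}\in(0,C^{-2})$. So for large $n$
the operator $F_{n}$ has an eigenvalue in $(0,C^{-2})$, and $U_{n}$ is not
a sampling set with constant $C$. Since the sets $U_{n}$ were arbitrary,
$G_{n}$ has the required property for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(2)]
Let $Z$ be the partial isometry in the polar decomposition of
$\chi_{U}P_{\omega}$. It depends measurably and equivariantly on $U$.
Almost surely $Z^{*}Z=P_{\omega}$, because $U$ is a uniqueness set, and
$ZZ^{*}\leq\chi_{U}$. The function $\theta(u,v)=\E|\ip{Ze_{v}}{e_{u}}|^{2}$
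is invariant under left translations. If $o$ is the identity of the group,
then
$$
N(\omega)=\sum_{u}\theta(u,o)=\sum_{u}\theta(o,u^{-1})
=\E\ip{ZZ^{*}e_{o}}{e_{o}}\leq\Prob(o\in U).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}(3)]
Let $T$ be the $3$-regular tree and let $G$ be its line graph, which is a
Cayley graph of $\Z_{3}*\Z_{3}$. Define $J:L_{2}(T)\to L_{2}(G)$ by
$Jg(\{x,y\})=g(x)+g(y)$. Then $\Lap=\frac32I-\frac14JJ^{*}$. Also
$J^{*}J\geq(3-2\sqrt2)I$, because the adjacency operator of $T$ has norm
$2\sqrt2$. Hence for $\omega$ slightly less than $3/2$ the space
$PW_{\omega}(G)$ is the range of $J$.

Suppose that an invariant random sampling set $U$ has density $N(\omega)$.
Then in the preceding proof $ZZ^{*}=\chi_{U}$ almost surely. So
$\chi_{U}J:L_{2}(T)\to L_{2}(U)$ has dense range. It is also bounded below,
and thus it is invertible. Its adjoint maps the function with alternating
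values $\pm1$ on the edges of a path in $U$ to a function of norm $\sqrt2$.
Hence the paths in $U$ have bounded length, and the components of the
forest $(V(T),U)$ are finite. Let $g=\pm1$ on one component, with opposite
signs at adjacent vertices, and $g=0$ elsewhere. Then $\chi_{U}Jg=0$, which
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cells}]
For $\tau<m^{2}/(m+1)$ apply Corollary \ref{cor}(1) with $\eta$ so small
that $\tau+\eta\sup_{j}|B_{j}|\leq m^{2}/(m+1)$. For $\tau>m^{2}/(m+1)$ we
construct a counterexample depending on a large integer $k$. Implied
constants depend only on $m$.

\emph{Step 1. A subspace.} Take a countable set $V_{0}$ of sites, divided
into blocks of $m+1$ sites, and let $V_{1}$ be the set of blocks. Every
block $b$ has a parent site $\pi(b)$, and every site is the parent of
$k^{2}$ blocks. We require that joining each block to its members and to
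its parent produces a tree. The children of a site are the members of the
blocks whose parent it is. Define $J:\ell_{2}(V_{0})\to\ell_{2}(V_{1})$ by
$$
Jf(b)=k\sum_{u\in b}f(u)+f(\pi(b)).
$$
The adjoint of the first term is $k\sqrt{m+1}$ times an isometry, and the
second term has norm $k$. So $\|J\|=O(k)$ and $J^{*}$ is bounded below.
Consequently $J$ is bounded below on $(\ker J)^{\perp}$. Let $\Pi$ be the
projection onto $\ker J$. We claim that
\begin{equation}\label{trace}
\sum_{u\in b}\ip{\Pi e_{u}}{e_{u}}\leq\frac{m^{2}}{m+1}+\frac1{k^{2}},
\qquad b\in V_{1}.
\end{equation}

Let $Jf=0$. By the Cauchy-Schwarz inequality, the sum of $|f|^{2}$ over the
children of a site $v$ is at least $|f(v)|^{2}/(m+1)$. So the sum over $v$
and all its descendants is at least $\frac{m+1}{m}|f(v)|^{2}$. It follows
that $\|\chi_{b}f\|^{2}\leq\frac{m}{m+1}\|f\|^{2}$, that is,
$\|\chi_{b}\Pi\chi_{b}\|\leq\frac{m}{m+1}$. If $\psi$ is the normalized
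indicator of $b$, then $|\ip{f}{\psi}|\leq|f(\pi(b))|/k$, and so
$\ip{\Pi\psi}{\psi}\leq k^{-2}$. Computing the trace in an orthonormal
basis of $\ell_{2}(b)$ which contains $\psi$, we get \eqref{trace}.

\emph{Step 2. Functions concentrated on marked sites.} Suppose that one
site is marked in every block. Let generation $0$ consist of one marked
site, and let generation $i+1$ consist of the marked children of the sites
of generation $i$. Generation $i$ has $k^{2i}$ sites. Let $f_{n}$ be equal
to $(-1/k)^{i}$ on generation $i$ for $0\leq i<n$, and zero elsewhere. The
function $Jf_{n}$ vanishes except at the blocks which contain a site of
generation $0$ or $n$, and
$$
\|f_{n}\|^{2}=n,\qquad\|Jf_{n}\|^{2}=2k^{2}.
$$
Hence $\|f_{n}-\Pi f_{n}\|$ is bounded in $n$. So $\ker J$ contains unit
vectors with arbitrarily small norm on the unmarked sites.

\emph{Step 3. The graph.} Replace every site and every block by a complete
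graph on $s=k^{3}$ vertices. Join the clique of a block to the clique of
each of its members by a $k$-regular bipartite graph, and to the clique of
its parent by a perfect matching. This gives a connected graph $G$ of
bounded degree. A vertex has $c_{0}=k+k^{2}$ neighbors outside its clique
in the case of a site, and $c_{1}=(m+1)k+1$ in the case of a block. The
degrees are $d_{i}=s-1+c_{i}$.

The functions which are constant on every clique form an invariant subspace
$\mathcal{E}$ of $\Lap$. On $\mathcal{E}^{\perp}$ the adjacency operator
has norm $O(k^{2})$, so $\Lap\geq1-O(1/k)$ there. In the basis of
normalized indicators of the cliques we have
$\mathcal{E}=\ell_{2}(V_{0})\oplus\ell_{2}(V_{1})$ and
$$
\Lap|_{\mathcal{E}}=
\begin{pmatrix}\omega I&-\gamma J^{*}\\-\gamma J&\omega'I\end{pmatrix},
\qquad\omega=\frac{c_{0}}{d_{0}},\quad\omega'=\frac{c_{1}}{d_{1}},\quad
\gamma=\frac1{\sqrt{d_{0}d_{1}}}.
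$$
Here $\omega\sim1/k$, while $\omega'$ and $\gamma\|J\|$ are $O(k^{-2})$. We
use this $\omega$ as the bandwidth. For large $k$ we have
$\ker J\subset PW_{\omega}(G)\subset\mathcal{E}$.

By the polar decomposition of $J$, the restriction of $\Lap$ to
$(\ker J)^{\perp}\oplus\ell_{2}(V_{1})$ is a direct integral of the
matrices
$$
\begin{pmatrix}\omega&-\sigma\\-\sigma&\omega'\end{pmatrix},\qquad
0<\sigma\leq\gamma\|J\|.
$$
Such a matrix has one eigenvalue above $\omega$ and one below $\omega'$.
The first coordinate of a unit eigenvector for the lower eigenvalue has
modulus at most $\sigma/(\omega-\omega')=O(1/k)$. Hence the compression of
$P_{\omega}$ to $\ell_{2}(V_{0})$ differs from $\Pi$ by $O(k^{-2})$ in
norm.

For each block, let the union of the cliques of its $m+1$ members be a
cell. By \eqref{trace} its local dimension is at most
$m^{2}/(m+1)+O(k^{-2})$. Let each remaining vertex be a cell by itself. Its
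local dimension is at most $1/s$, because
$PW_{\omega}(G)\subset\mathcal{E}$. So for large $k$ all the local
dimensions are less than $\tau$.

A set $U$ with at most $m$ vertices in each cell misses the clique of some
site in every block. Mark one such site in each block. By Step 2 there are
unit vectors in $\ker J\subset PW_{\omega}(G)$ with arbitrarily small norm
on $U$. Thus $U$ is not a sampling set.
\end{proof}

\section{Lattices and homogeneous trees}

On the lattice $\Z^{n}$ the Fourier transform gives
$$
N(\omega)=\frac1{(2\pi)^{n}}\Big|\Big\{\xi\in[-\pi,\pi)^{n}:
\frac2n\sum_{i=1}^{n}\sin^{2}\frac{\xi_{i}}2\leq\omega\Big\}\Big|,
$$
so that $N(\omega)\asymp\omega^{n/2}$ for small $\omega$. By Landau's
theorem every sampling set has lower density at least $N(\omega)$.
Corollary \ref{cor}(2) gives the following converse.

\begin{col}
Let $0<\omega<2$ and $N(\omega)<\beta<1$, and divide $\Z^{n}$ into cubes of
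side $\ell$. There is a sampling set for $PW_{\omega}(\Z^{n})$ with
constant $C(N(\omega),\beta)$ which has fewer than $\beta\ell^{n}+2$ points
in every cube.
\end{col}

By Remark \ref{interp} the same is true for functions with spectrum in any
measurable subset of the torus, with its normalized measure in place of
$N(\omega)$.

For comparison, let $S=\Z^{n}\setminus U$ be a $\Lambda$-set with
$\Lambda<1/\omega$. For a large cube $B$ we have
$$
\omega\,|S\cap B|^{1/2}\leq\|\Lap\chi_{S\cap B}\|
\leq\|\Lap\chi_{B}\|+2\,|U\cap B|^{1/2},\qquad
\|\Lap\chi_{B}\|^{2}=o(|B|).
$$
So $U$ has lower density at least $\omega^{2}/(4+\omega^{2})$. If $n\geq5$
and $\omega\to0$, this exceeds $N(\omega)$ by an unbounded factor.

The homogeneous tree of degree $q+1\geq3$ is a Cayley graph. Its spectrum
is the interval $|\omega-1|\leq2\sqrt q/(q+1)$, and on this interval the
Kesten-McKay formula gives
$$
N(\omega)=\frac{q+1}{2\pi}\int_{(q+1)(1-\omega)}^{2\sqrt q}
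\frac{\sqrt{4q-x^{2}}}{(q+1)^{2}-x^{2}}\,dx .
$$
By Corollary \ref{cor} and Theorem \ref{opt}(2), this integral is the
Nyquist density for invariant random sampling sets on the whole spectrum.
On the other hand $\|\Lap e_{v}\|=\Omega_{G}$, so a nonempty $\Lambda$-set
with $\Lambda<1/\omega$ exists only for $\omega<\Omega_{G}$. Since
$N(\Omega_{G})\to1/2$ as $q\to\infty$, that range carries only about half
of the spectral measure.

\section{Applications to finite graphs}

On a finite graph, a random set with the probabilities of Theorem
\ref{random} can be produced in one pass over the vertices, with
$O(|V|^{3})$ arithmetic operations. The procedure is the usual sequential
sampling of a determinantal process. We apply it to a kernel which need not
be a contraction, and truncate the probabilities at one.

Start with $U=S=\emptyset$ and $K=Q^{-1}$. At a new vertex $v$ let
$k=\ip{Ke_{v}}{e_{v}}$ and $\psi=Ke_{v}$. With probability $\min(1,k)$ put
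$v$ into $U$ and replace $K$ by $K-\psi\psi^{*}/k$. Otherwise put $v$ into
$S$ and replace $K$ by $K+\psi\psi^{*}/(1-k)$.

\begin{thm}
The final set $S$ is always a $Q$-set, and
$\Prob(v\in U)\leq\ip{Q^{-1}e_{v}}{e_{v}}$ for every $v$.
\end{thm}

\begin{proof}
At every stage the compression of $Q-\chi_{S}$ to $L_{2}(V\setminus U)$ is
positive definite, and $K$ is its inverse extended by zero. For the first
kind of step this follows from the Schur complement formula. For the second
kind, which occurs only if $k<1$, it follows from the Sherman-Morrison
formula. At the end we get $Q_{S}-I>0$. The expected change of $K$ in one
step is zero if $k<1$ and negative semidefinite otherwise. Hence
$\E K\leq Q^{-1}$ at the moment when $v$ is examined.
\end{proof}

Let $\lambda_{0},\dots,\lambda_{|V|-1}$ be the eigenvalues of $\Lap$.
Pesenson \cite[Corollary 1.1]{Pes} observed that the complement of a
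$\Lambda$-set has at least as many vertices as there are eigenvalues below
$1/\Lambda$. We obtain a bound in the opposite direction, in which this
counting function is replaced by a smooth majorant.

\begin{col}
For all $\Lambda>0$ and $s>0$ there is a $\Lambda$-set $S$ such that
$$
|V\setminus S|\leq\sum_{i}\frac{1+s}{\Lambda^{2}\lambda_{i}^{2}+s}.
$$
\end{col}

\begin{proof}
For $Q=(\Lambda^{2}\Lap^{2}+sI)/(1+s)$ the $Q$-sets are exactly the
$\Lambda$-sets, and $\E|U|\leq\tr Q^{-1}$.
\end{proof}

\end{document}
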